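\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[text={6.0in,8.6in},centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\di}{\mathsf{d}}
\newcommand{\DET}{\mathbf{D}_{\mathrm{ET}}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}
\title[Precompactness under an $L^1$ Ricci bound]{Precompactness in the Entropy-Transport distances under an $L^1$ bound on the Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a version of Gromov's precompactness theorem in which the negative part of the Ricci curvature is controlled only through its mean value. Closed weighted manifolds with mass in $[v,V]$, Cheeger constant at least $h_0$, and mean negative $N$-Ricci curvature at most $c_Nh_0^2$ form a relatively compact set for the Sturm-Entropy-Transport distances.
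\\Outside a set of arbitrarily small measure, such manifolds satisfy the Bishop--Gromov lower volume bound at all small radii, with the exact exponent $N$. The classical theory of integral curvature bounds requires an $L^p$ bound with $p>N/2$.
\\We also show that the exponent $p=1$ is optimal, and that the Cheeger constant cannot be replaced by the diameter and the spectral gap.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
One of the main reasons for putting a distance on the set $\mathbf X$ of metric measure spaces is to turn curvature bounds into compactness. The model result is Gromov's theorem \cite{Gr}: manifolds with bounded dimension and diameter and with Ricci curvature bounded below are precompact. Sturm \cite{St} proved the corresponding statement for normalised $\mathsf{CD}(K,N)$ spaces and his transport distance. De Ponti and Mondino \cite{DM} introduced the Sturm-Entropy-Transport distances $\DET$, which are complete and compare spaces of different mass, and they showed that $\mathsf{CD}(K,N)$ spaces with bounded diameter and with mass in $[v,V]$ form a $\DET$-compact set.

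These theorems rest on the doubling property, and they hold in the measured Gromov--Hausdorff topology as well. The distance $\DET$ is much more tolerant than that topology, since a part of the space with small mass can be discarded at small cost, whatever its geometry. This suggests that compactness for $\DET$ should need a curvature bound only \emph{on average}. In this paper we prove that this is so for weighted manifolds, and we find the exact integrability threshold.

\vspace{3mm}
\textbf{Integral curvature bounds.} Let $(M,g,\mu)$ be a closed weighted manifold of dimension at most $N$, and let $k\ge0$ be the negative part of the lowest eigenvalue of its $N$-Ricci tensor. After the work of Gallot \cite{Ga} and Yang \cite{Ya}, Petersen and Wei \cite{PW} extended volume comparison and precompactness to manifolds on which $k$ is small in $L^p$ for some $p>N/2$. Ketterer \cite{Ke} treated metric measure spaces in the same range. A further extension, to curvature in the Kato class, is due to Carron \cite{Ca}, Rose \cite{Ro} and Carron--Mondello--Tewodrose \cite{CMT}, and in the nonsmooth setting to Braun--Rigoni--Rose--Tewodrose \cite{BRRT}. For surfaces, where $L^1$ is the scale invariant norm, precompactness was studied by Shioya \cite{Sh}.

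All these assumptions control the curvature near every point and at every scale. An $L^p$ bound with $p<N/2$ does not: in dimension $n\ge 3$, a neck of radius $r$ contributes only about $r^{n-2p}$ to $\int k^p$. The comparison theorems then fail in their usual form \cite{Ga,Au}, and there is no uniform doubling constant.

\vspace{3mm}
\textbf{The main result.} Set
$$\kappa(M):=\frac1{\mu(M)}\int_M k\dd\mu ,$$
and denote by $h(M)$ the Cheeger constant and by $\lambda_j(M)$ the eigenvalues of the Laplacian. Theorem \ref{th:main} provides a constant $C_N$ such that, for all $A,h_0>0$, $j\ge1$ and $0<v\le V$, the manifolds with
\begin{equation}\label{eq:class}
\kappa(M)\le A,\qquad h(M)\ge h_0,\qquad \lambda_j(M)\ge C_NA,\qquad v\le\mu(M)\le V
\end{equation}
form a \emph{relatively compact subset of $(\mathbf X,\DET)$}. Moreover, for every $\varepsilon>0$ there is a uniform $\theta>0$ such that
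\begin{equation}\label{eq:BG}
\mu(B_r(x))\ge\theta\, r^N\mu(M)\qquad\text{for all } r\in(0,1],
\end{equation}
for every $x$ outside a set of measure at most $\varepsilon\mu(M)$. Collapsing is allowed.

By Cheeger's inequality $\lambda_1\ge h^2/4$, the theorem applies in particular to the manifolds with mass in $[v,V]$ such that
$$h(M)\ge h_0\qquad\text{and}\qquad \kappa(M)\le \frac{h_0^2}{4C_N}.$$
It also contains the measured form of Gromov's theorem, because $\Ric_N\ge-A$ and a diameter bound imply the first three conditions in \eqref{eq:class} for suitable $h_0$ and $j$. On the way we obtain an explicit volume estimate in terms of a single eigenvalue (Theorem \ref{th:volume}).

The examples of Section \ref{sec:limit} show that:
\begin{itemize}
\item the theorem fails if the mean of $k$ is replaced by the mean of $k^p$, for any $p<1$;
\item the third condition in \eqref{eq:class} cannot be dropped;
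\item the second condition cannot be replaced by bounds on both the diameter and $\lambda_1$, however small $A$ is.
\end{itemize}
We make no claim of Gromov--Hausdorff convergence of the whole manifolds, and we do not study the infinitesimal structure of the limits.

\vspace{3mm}
\textbf{Strategy of the proof.} Bochner's formula produces the error $\int k|\nabla u|^2$, which an $L^1$ bound on $k$ controls only if $\nabla u$ is bounded. No such bound is available for the heat flow $P_t$. We get around this in three steps.
\begin{itemize}
\item By solving a quasilinear equation with essentially bounded flux, we approximate $\nabla u$ by a bounded vector field with almost the same divergence and almost no curl. This yields the Li--Yau inequality \cite{LY} up to an integral error. As a consequence, $\int(P_tu-at^{-N/2})_+\dd\mu$ is almost nondecreasing in $t$.
\item The error is absolute, so it says nothing about one small ball. Poisson sampling extends the inequality to families of functions of any cardinality, and a splitting procedure carries it through infinitely many scales with no loss in the exponent $N$. This proves \eqref{eq:BG} outside a set whose measure is small when $\kappa/\lambda_j$ is small.
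\item To make the exceptional set arbitrarily small, we consider the part of a sequence of manifolds that breaks into pieces of vanishing volume, and we show that it has asymptotically no boundary. The Cheeger constant then forces it to be negligible.
\end{itemize}
Several ingredients are borrowed. Applying Bochner's identity to the flux of a quasilinear equation, on superlevel sets of the gradient, is a technique of Cianchi and Maz'ya \cite{CM1,CM2}; see also \cite{GM}. The resulting lemma is in the spirit of Lipschitz truncation \cite{AF}. Our approach to the Li--Yau inequality follows the semigroup proof of Bakry and Ledoux \cite{BL}, in a dual form as in \cite{GP}. Test functions on disjoint sets are the standard tool for eigenvalue estimates \cite{Ch,Ko}, and the last step is modelled on the exclusion of vanishing in concentration-compactness \cite{Li}. Integral control of the Ricci curvature below the critical exponent has also been used in K\"ahler geometry, to pass to the limit in gradient estimates \cite{Sz}.

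\section{Preliminaries and notation}
Throughout, $N\in[2,\infty)$ is fixed. Unless stated otherwise, $C$ denotes a constant depending only on $N$, which may change from line to line.

\subsection{Sturm-Entropy-Transport distances}
Let $\mathbf X$ be the set of isomorphism classes of complete separable metric spaces $(X,\di)$ with a finite Borel measure $\mu$. Fix a regular Entropy-Transport distance in the sense of \cite{DM}, for instance the Hellinger--Kantorovich distance. Then $\DET$ is its infimum over isometric embeddings of two spaces into a third one. By \cite[Theorems 2 and 3]{DM}, $(\mathbf X,\DET)$ is complete and separable. A sequence converges if and only if the spaces embed isometrically into one complete separable space in which the measures converge weakly.

Combining this with \cite[Theorems 2 and 5, Lemma 5.8]{GPW} gives the following criterion. We write $\bar\mu:=\mu/\mu(X)$.

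\begin{lemma}\label{lem:GPW}
A family of spaces with masses in $[v,V]\subset(0,\infty)$ is relatively compact in $(\mathbf X,\DET)$ if and only if
\begin{itemize}
\item[(a)] the laws of $\di$ under $\bar\mu\otimes\bar\mu$ are tight, and
\item[(b)] for all $r,\varepsilon>0$ there is $c>0$ such that $\bar\mu\{x:\bar\mu(B_r(x))\le c\}\le\varepsilon$ for every space of the family.
\end{itemize}
\end{lemma}

\subsection{Weighted manifolds}
By a \emph{manifold} we mean a closed connected smooth Riemannian manifold $(M,g)$ of dimension $n\le N$ with a measure $\mu=e^{-W}\mathrm{vol}_g$. Here $W$ is smooth, and constant if $n=N$. Integrals and norms refer to $\mu$, and $\|\cdot\|$ is the $L^2$ norm. We denote by $\dv$ the divergence with respect to $\mu$, and we set $\Delta=\dv\nabla$ and $\E(u)=\int|\nabla u|^2$. The eigenvalues of $-\Delta$ are $0=\lambda_0<\lambda_1\le\dots$, and $h(M)$ is the infimum of $\mathrm{Per}_\mu(E)/\mu(E)$ over sets with $0<\mu(E)\le\mu(M)/2$. We put
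$$\Ric_\infty=\Ric+\Hess W,\quad \Ric_N=\Ric_\infty-\frac{\mathrm dW\otimes \mathrm dW}{N-n},\quad k(x)=\Big(-\min_{\xi\in T_xM,\,|\xi|=1}\Ric_N(\xi,\xi)\Big)_+,$$
with $\Ric_N=\Ric$ if $n=N$.

In Sections \ref{sec:LY} and \ref{sec:vol}, \emph{$A$ is any positive number with $\int k\le A$}, and the mass $\mu(M)$ is arbitrary unless specified. Two rescalings will be used. Replacing $g$ by $g/t$, with $\mu$ fixed, replaces $\Delta$ by $t\Delta$ and $A$ by $tA$. Replacing $\mu$ by $\mu/m$ replaces $A$ by $A/m$.

For a smooth vector field $Y$, let $D_Y$ and $\Omega_Y$ be the symmetric and antisymmetric parts of the endomorphism $\nabla Y$. Then
\begin{equation}\label{eq:alg}
\begin{gathered}
\tr(\nabla Y\circ\nabla Y)=|D_Y|^2-|\Omega_Y|^2,\qquad \nabla_YY=\tfrac12\nabla|Y|^2+2\Omega_YY,\\
|D_Y|^2+\Ric_\infty(Y,Y)\ge\tfrac1N(\dv Y)^2-k|Y|^2 .
\end{gathered}
\end{equation}
Bochner's identity $\dv\nabla_YY=Y(\dv Y)+\tr(\nabla Y\circ\nabla Y)+\Ric_\infty(Y,Y)$ gives, for every smooth function $w$,
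\begin{equation}\label{eq:Bochner}
\int w\big[\tr(\nabla Y\circ\nabla Y)+\Ric_\infty(Y,Y)\big]=\int\big[\dv(wY)\dv Y-\langle\nabla w,\nabla_YY\rangle\big].
\end{equation}

\subsection{Heat flow}
Let $P_t=e^{t\Delta}$. The spectral theorem gives
\begin{equation}\label{eq:spec}
\|P_tu-u\|^2\le t\,\E(u),\qquad \E(P_tu)\le\|u\|^2/t,\qquad\|\Delta P_tu\|\le\|u\|/t .
\end{equation}
The time average $u^\tau:=\tau^{-1}\int_0^\tau P_su\dd s$ satisfies $\Delta u^\tau=(P_\tau u-u)/\tau$ and $\E(u^\tau)\le\|u\|^2/\tau$.

For a bounded function $u\ge0$ and a level $a>0$ we define
$$S_t(u,a):=\int(P_tu-a)_+ .$$
If $u$ is Lipschitz, integrating $P_tu-a$ over $\{u>0\}$ and using \eqref{eq:spec} gives
\begin{equation}\label{eq:start}
S_t(u,a)\ge\int u-\big(t\,\mu(u>0)\,\E(u)\big)^{1/2}-a\,\mu(u>0).
\end{equation}

\section{The Li--Yau inequality with an integral error}\label{sec:LY}

\subsection{Truncation of gradients}
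\begin{lemma}\label{lem:trunc}
Let $\omega\in(0,1)$, $A\le1$ and $L:=A^{-\omega}$. Let $u$ be smooth, with $|u-\Delta u|\le1$ and $\|u-\Delta u\|\le1$. Then there is a smooth vector field $X$ such that
$$|X|\le C_\omega L,\qquad \|X-\nabla u\|+\|\dv X-\Delta u\|+\|\Omega_X\|\le C_\omega L\sqrt A .$$
\end{lemma}
\begin{proof}
In this proof $C$ depends only on $\omega$. Set $b:=u-\Delta u$ and $J:=\lceil1/\omega\rceil$.

\textbf{Step 1}: an equation with essentially bounded flux.
\\Choose $\delta\in(0,1)$ with $\delta\max k\le A$. Let $\psi$ be smooth and concave, with $\psi(s)=s$ on $[0,(J+3)L]$ and $\psi'=\delta$ on $[(J+4)L,\infty)$. The map $\sigma(\xi):=\psi(|\xi|)\xi/|\xi|$ is smooth, and $D\sigma$ is symmetric with eigenvalues in $[\delta,1]$. Minimising the associated convex functional, we find a solution $v$ of
$$v-\dv Y=b,\qquad Y:=\sigma(\nabla v).$$
It satisfies $|v|\le1$ by truncation, and it is smooth by uniform ellipticity \cite{LU}. Hence $|\dv Y|\le2$. Testing the equation with $v$ gives $\int\langle Y,\nabla v\rangle\le1$. Since $\delta s\le\psi(s)\le(J+4)L+\delta s$, we get $\delta\E(v)\le1$ and
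\begin{equation}\label{eq:kY}
\int k|Y|^2\le CL^2A+2\delta^2\E(v)\max k\le CL^2A .
\end{equation}
The endomorphism $\nabla Y=D\sigma(\nabla v)\circ\Hess v$ is the product of a positive definite and a symmetric endomorphism, so its eigenvalues are real. Therefore $Q:=\tr(\nabla Y\circ\nabla Y)\ge0$. Moreover $Q=|\Hess v|^2$ where $|\nabla v|\le(J+3)L$.

\textbf{Step 2}: superlevel sets of the gradient.
\\Let $\eta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $1\le i\le J+1$ set
$$\eta_i:=\eta\big(|\nabla v|/L-i\big),\qquad m_i:=\mu(|\nabla v|>iL),\qquad H_i:=\int\eta_i^2Q .$$
Near the support of $\nabla\eta_i$ we have $Y=\nabla v$, and thus $\nabla_YY=|\nabla v|\nabla|\nabla v|$. It follows that
$$\langle\nabla\eta_i,\nabla_YY\rangle\ge0,\qquad |\nabla\eta_i|\,(L+|Y|)\le C\sqrt Q .$$
Then \eqref{eq:Bochner} with $w=\eta_i^2$ and \eqref{eq:kY} give $H_i\le CL^2A+4m_i+C(m_iH_i)^{1/2}$, that is,
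$$H_i\le C(m_i+L^2A).$$
For $i\le J$, an integration by parts now yields
$$L^2m_{i+1}\le\int\eta_i^2\langle Y,\nabla v\rangle=-\int v\big[\eta_i^2\dv Y+2\eta_i\langle Y,\nabla\eta_i\rangle\big]\le 2m_i+C(m_iH_i)^{1/2}\le C(m_i+L^2A).$$
Since $m_1\le L^{-2}$, we obtain $m_J\le C(L^{-2J}+A)\le CA$, and so $H_J\le CL^2A$.

\textbf{Step 3}: conclusion.
\\Set $\chi:=1-\eta_{J+1}$ and $X:=\chi\nabla v=\chi Y$. Then $|X|\le(J+2)L$ and $\|1-\chi\|^2\le m_J\le CA$. Since $\eta_J=1$ on the support of $\nabla\chi$, we also have
$$\int|\nabla\chi|^2(L+|Y|)^2\le CH_J\le CL^2A .$$
This gives the bound on $\Omega_X$. The function $z:=\chi v-u$ satisfies
$$z-\dv(X-\nabla u)=e:=(\chi-1)b-\langle\nabla\chi,Y\rangle,\qquad\nabla z=X-\nabla u+v\nabla\chi .$$
Testing with $z$, we find
$$\|z\|^2+\|X-\nabla u\|^2\le\|e\|\,\|z\|+\|X-\nabla u\|\,\|\nabla\chi\| .$$
Hence $\|z\|+\|X-\nabla u\|\le CL\sqrt A$. Finally, $\dv X-\Delta u=z-e$.
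\end{proof}

\subsection{The inequality and a monotonicity formula}
\begin{lemma}\label{lem:LY}
There is an absolute constant $\gamma\in(0,1)$ with the following property. Let $A\le1$ and $L:=A^{-\gamma}$. Let $u:M\to[0,1]$ be smooth, with
$$\int u\le1,\qquad|\Delta u|\le L,\qquad\|\Delta u\|_{H^1}\le2L^2,$$
and set $\rho_s:=L^{-1}+P_su$. Then, for every $T\in[1,2]$ and every Borel function $\varphi:M\to[0,1]$ with $\|\varphi\|\le L$,
$$\int\varphi\,\rho_T\Big(\Delta\log\rho_T+\frac N{2T}\Big)\ge-\frac CL .$$
\end{lemma}
\begin{proof}
We leave $\gamma$ free and fix it at the end. We write $x\lesssim y$ if $x\le C(N,\gamma)L^cy$, where $c$ is an absolute constant, independent of $\gamma$. By approximation we may assume that $\varphi$ is smooth. Let $\tau:=A^{1/3}$, and write $x\approx y$ if $|x-y|\lesssim\sqrt A/\tau$.

\textbf{Step 1}: a substitute for $\nabla\log\rho$.
\\Fix $s\in(0,T]$ and put $\rho=\rho_s$, $Z:=\nabla\rho/\rho$ and $q:=\Delta\rho/\rho$. The assumptions on $u$ are preserved by $P_s$, and $\rho\ge1/L$. Hence $\|Z\|+\|q\|_\infty+\|q\|_{H^1}\lesssim1$. Lemma \ref{lem:trunc}, applied to $P_su/(3L^2)$, gives a field $X$ with $|X|\lesssim1$ and
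$$\|X-\nabla\rho\|+\|\dv X-\Delta\rho\|+\|\Omega_X\|\lesssim\sqrt A .$$
The field $Y:=X/\rho$ satisfies $\dv Y=\rho^{-1}\dv X-\langle Y,Z\rangle$ and $|\Omega_Y|\le\rho^{-1}|\Omega_X|+|Z-Y||Y|$. Therefore
\begin{equation}\label{eq:Y}
\|Y\|_\infty+\|Y\|\lesssim1,\qquad\|Y-Z\|+\big\|\dv Y-q+|Y|^2\big\|+\|\Omega_Y\|\lesssim\sqrt A .
\end{equation}
In particular $\big\||Y|^2-|Z|^2\big\|_{L^1}\lesssim\sqrt A$. By \eqref{eq:Bochner} with $w=1$, we also have $\|\nabla Y\|\lesssim1$, and so $\big\||Y|^2\big\|_{H^1}\lesssim1$.

\textbf{Step 2}: a differential inequality.
\\Let $\phi=\phi_s:=P_{T-s}\varphi^\tau$ and $w:=\phi\rho$. Then $0\le w\le2$, $\|w\|\lesssim1$ and $|\Delta\phi|\le1/\tau$, while $\|\nabla w\|+\|\dv(wY)\|\lesssim1/\tau$. The integrals $m:=\int w$ and $\int\phi\Delta\rho$ do not depend on $s$. Thus the function
$$\Psi(s):=-\int w\,\Delta\log\rho=\int w|Z|^2-\int\phi\Delta\rho$$
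has derivative
$$\Psi'=\int(\phi\Delta\rho-\rho\Delta\phi)|Z|^2+2\int w\langle Z,\nabla q\rangle .$$
Let $I$ be the common value of the two sides of \eqref{eq:Bochner}. Using \eqref{eq:alg}, \eqref{eq:Y} and the identity $wZ-\frac12\nabla w=\frac12(\phi\nabla\rho-\rho\nabla\phi)$, we compute
\begin{align*}
I&\approx\int\dv(wY)\,(q-|Y|^2)-\frac12\int\langle\nabla w,\nabla|Y|^2\rangle\\
&=\int\big\langle wY-\tfrac12\nabla w,\nabla|Y|^2\big\rangle-\int w\langle Y,\nabla q\rangle\\
&\approx\frac12\int\big\langle\phi\nabla\rho-\rho\nabla\phi,\nabla|Y|^2\big\rangle-\int w\langle Z,\nabla q\rangle\\
&=-\frac12\int(\phi\Delta\rho-\rho\Delta\phi)|Y|^2-\int w\langle Z,\nabla q\rangle\ \approx\ -\frac12\Psi' .
\end{align*}
On the other hand, \eqref{eq:alg} and $(\dv Y+\frac N{2s})^2\ge0$ give
$$I\ge-\frac1s\int w\dv Y-\frac{Nm}{4s^2}-\int w\big(|\Omega_Y|^2+k|Y|^2\big).$$
The last integral is $\lesssim A$, and $-\int w\dv Y\approx\Psi$ by \eqref{eq:Y}. Multiplying by $2s^2$, we get
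$$(s^2\Psi)'-\frac{Nm}2\lesssim\frac{\sqrt A}\tau .$$
We integrate over $(0,T)$. With $G:=-\rho_T(\Delta\log\rho_T+\frac N{2T})$, the result is $\int\varphi^\tau G\lesssim\sqrt A/\tau$.

\textbf{Step 3}: removing the time average.
\\At $s=T$ set $\tilde G:=\rho|Y|^2-\Delta\rho-\frac N{2T}P_Tu$. By Step 1, $\|\tilde G\|_{H^1}\lesssim1$, and $G-\tilde G$ is the sum of a constant and a function with $L^1$ norm $\lesssim\sqrt A$. The function $\varphi-\varphi^\tau$ is bounded by $1$ and has integral zero. Moreover, by \eqref{eq:spec},
$$\int(\varphi-\varphi^\tau)\tilde G=\int\varphi\,(\tilde G-\tilde G^\tau)\lesssim\sqrt\tau .$$
Hence $\int\varphi G\lesssim\sqrt A/\tau+\sqrt\tau$, which means that $\int\varphi G\le C(N,\gamma)L^cA^{1/6}$ for an absolute constant $c$. The choice $\gamma:=1/(6c+6)$ concludes the proof.
\end{proof}

\begin{proposition}\label{pr:one}
Let $u:M\to[0,1]$ be Borel, $a>0$, $0<s<t$ and $\beta:=(s/t)^{N/2}$. Then
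$$S_s(u,a)\le S_t(u,\beta a)+\frac{C}{\beta a}\Big(1+\int u\Big)(tA)^\gamma .$$
\end{proposition}
\begin{proof}
Dividing $\mu$ by $\max\{1,\int u\}$, we may assume that $\int u\le1$. It suffices to treat the case $t\le2s$, since the errors along a dyadic chain of times are bounded by a geometric series. After rescaling the metric we have $s=1$ and $t\le2$. Let $L:=A^{-\gamma}$. The left-hand side is at most $1$, and it vanishes if $a\ge1$. So we may also assume that $a<1$, $A\le1$ and $\beta a\ge4/L$.

By \eqref{eq:spec}, the function $\tilde u:=P_{\tau}(u^{\tau})$ with $\tau=1/L$ satisfies the assumptions of Lemma \ref{lem:LY}. For $r\in[1,t]$ put
$$\rho_r:=L^{-1}+P_r\tilde u,\qquad a_r:=ar^{-N/2},\qquad E_r:=\{\rho_r>a_r\}.$$
Markov's inequality gives $\mu(E_r)\le 2/(\beta a)\le L$. The divergence theorem for the Lipschitz field $(1-a_r/\rho_r)_+\nabla\rho_r$ shows that $\int_{E_r}\Delta\rho_r=a_r\int_{E_r}\Delta\log\rho_r$. Hence, for almost every $r$,
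$$\frac{\mathrm d}{\mathrm dr}\int(\rho_r-a_r)_+=a_r\int_{E_r}\Big(\Delta\log\rho_r+\frac N{2r}\Big)\ge-\frac CL ,$$
by Lemma \ref{lem:LY} with $\varphi=\mathbf 1_{E_r}a_r/\rho_r$.

It remains to compare $\int(\rho_r-a_r)_+$ with $S_r(u,a_r)$. Both integrands vanish outside a set of measure $3/(\beta a)$, and $\|P_r\tilde u-P_ru\|\le2/L$ by \eqref{eq:spec}. So the two integrals differ by at most $C/(L\beta a)$.
\end{proof}

\section{Volume comparison}\label{sec:vol}

\subsection{Families of functions}
\begin{definition}
An \emph{admissible family} is a finite collection of pairs $(u_i,a_i)$, where $u_i\ge0$ is a Borel function and $a_i>0$, such that $\sum_iu_i\le1$ and $\sum_i\int u_i\le1$. The \emph{height} of a pair $(u,a)$ is $a^{-1}\sup u$, and its \emph{volume} is $a^{-1}\int u$.
\end{definition}
The volume of $(u,a)$ bounds $\mu(P_tu>a)$ for every $t$. In the next proposition the error does not depend on the number of pairs or on their volumes.

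\begin{proposition}\label{pr:many}
Let $(u_i,a_i)$ be an admissible family with heights at most $K$, where $K\ge1$. Let $0<s<t$ and $\beta:=(s/t)^{N/2}$. Then
$$\sum_iS_s(u_i,a_i)\le\sum_iS_t(u_i,\beta a_i)+CK\beta^{-1}(tA)^{\gamma/2}.$$
\end{proposition}
\begin{proof}
Let $\xi_i$ be independent Poisson variables with means $\nu_i$. For $x_i\ge0$, $\Sigma:=\sum_i\xi_ix_i$ and $b>0$ we have
\begin{equation}\label{eq:Poisson}
\sum_i\nu_i(x_i-b)_+\le\mathbb E(\Sigma-b)_+\le\sum_i\nu_i(x_i-b)_++\frac{(\mathbb E\Sigma)^2}b .
\end{equation}
The first inequality holds because $x\mapsto(x-b)_+$ is superadditive on $[0,\infty)$. For the second, write $(x-b)_+=xF(x)$, where $F(x)=(1-b/x)_+$ is $b^{-1}$-Lipschitz. The size-bias (Mecke) identity for Poisson variables gives
$$\mathbb E[\Sigma F(\Sigma)]=\sum_i\nu_ix_i\,\mathbb EF(\Sigma+x_i)\le\sum_i\nu_ix_i\big(F(x_i)+b^{-1}\mathbb E\Sigma\big).$$

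We may assume that $q:=K(tA)^{\gamma/2}\le1$. Take $\nu_i:=qa_i$, and set $U:=\sum_i\xi_iu_i/a_i$ and $U':=\min\{U,K\}$. Then $\mathbb E\int U\le1$, and $\int(\mathbb EP_rU)^2\le q^2$ for all $r\ge0$. We apply \eqref{eq:Poisson} at each point of $M$ to $P_sU$, to $U$ and to $P_tU$, and we integrate:
\begin{gather*}
q\sum_iS_s(u_i,a_i)\le\mathbb ES_s(U,1),\qquad\mathbb E\int(U-U')\le q^2,\\
\mathbb ES_t(U,\beta)\le q\sum_iS_t(u_i,\beta a_i)+q^2/\beta .
\end{gather*}
Proposition \ref{pr:one} for the function $U'/K$ and the level $1/K$ gives
$$\mathbb ES_s(U',1)\le\mathbb ES_t(U',\beta)+CK^2\beta^{-1}(tA)^\gamma\le\mathbb ES_t(U,\beta)+Cq^2/\beta .$$
Since $S_s(U,1)\le S_s(U',1)+\int(U-U')$, the claim follows on dividing by $q$.
\end{proof}

\subsection{Induction on scales}
Proposition \ref{pr:many} deteriorates as $s/t\to0$. We now remove this defect. Set
$$\alpha:=\frac\gamma{8N+4},\qquad\delta(t):=(tA)^\alpha,\qquad K(t):=\delta(t)^{-2N-1},$$
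so that $(tA)^{\gamma/2}=\delta(t)^{4N+2}$.

\begin{proposition}\label{pr:scales}
Let $\theta,T>0$ with $\delta(T)\le1/4$. Let $(u_i,a_i)$ be an admissible family, and let $t_i\in\{T,T/2,T/4,\dots\}$. Assume that $(u_i,a_i)$ has height at most $K(t_i)$ and volume at most $\theta t_i^{N/2}$. Then there is an admissible family $(w_l,b_l)$, with heights at most $K(T)$ and volumes at most $C\theta T^{N/2}$, such that $\sum_lw_l=P_{T/2}\sum_iu_i$ and
\begin{equation}\label{eq:scales}
\sum_iS_{t_i}(u_i,a_i)\le\sum_lS_{T/2}(w_l,b_l)+C\delta(T).
\end{equation}
Moreover, for every $j\ge1$,
\begin{equation}\label{eq:eig}
\sum_lS_{T/2}(w_l,b_l)\le Cj\theta T^{N/2}+K(T)e^{-\lambda_jT}.
\end{equation}
\end{proposition}
\begin{proof}
Put $\tau(t):=t\delta(t)$. For each $t\in\{T,T/2,\dots\}$ we construct an admissible family $\mathcal F_t$ of pairs $(w,b)$ such that:
\begin{itemize}
\item $\sum w=P_{\tau(t)}\sum_{t_i\le t}u_i$;
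\item the heights are at most $K(t)$;
\item the volumes are at most $\theta t^{N/2}\prod_{l\ge1}(1-\delta(2^{-l}t))^{-N/2}$;
\item $\sum_{t_i\le t}S_{t_i}(u_i,a_i)\le\sum S_{t-\tau(t)}(w,b)+C\sum_{l\ge1}\delta(2^{-l}t)$.
\end{itemize}
For $t<\min t_i$ we take the empty family. Suppose that $\mathcal F_t$ is given, with $2t\le T$. Write $\delta=\delta(t)$, $K=K(t)$ and $K'=K(2t)\ge K/2$.

\textbf{Step 1}: lowering the levels.
\\Set
$$s:=\tau(2t)-\tau(t)\ge\delta t,\qquad t':=2t-\tau(2t)\in[t,2t],\qquad\beta:=\Big(\frac{t-\tau(t)}{2t-\tau(t)}\Big)^{N/2}\ge\Big(\frac{1-\delta}2\Big)^{N/2},$$
and $b':=\beta b$ for each pair. Since $t'+s=2t-\tau(t)$, Proposition \ref{pr:many} gives
\begin{equation}\label{eq:s1}
\sum S_{t-\tau(t)}(w,b)\le\sum S_{t'}(P_sw,b')+C\delta .
\end{equation}

\textbf{Step 2}: restoring the heights.
\\Split $P_sw=w^\flat+w^\sharp$, where $w^\flat:=\min\{P_sw,K'b'\}$. There is an integer $p=p(N)$ such that $w^\sharp\le Kb\le pK'b'$. We replace $(w,b)$ by the pair $(w^\flat,b')$ together with $p$ copies of $(w^\sharp/p,b')$. We then add the pairs $(P_{\tau(2t)}u_i,a_i)$ with $t_i=2t$. This defines $\mathcal F_{2t}$, and the first three properties are clear.

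Each added pair contributes exactly $S_{t_i}(u_i,a_i)$ to the right-hand side of the fourth property. The pairs replacing $(w,b)$ contribute $S_{t'}(w^\flat,b')+S_{t'}(w^\sharp,pb')$, while
$$S_{t'}(P_sw,b')\le S_{t'}(w^\flat,b')+\int w^\sharp .$$
In view of \eqref{eq:s1}, it remains to show that
\begin{equation}\label{eq:s2}
\sum\int w^\sharp\le\sum S_{t'}(w^\sharp,pb')+C\delta .
\end{equation}

\textbf{Step 3}: the upper parts stay above their level.
\\By Markov's inequality and \eqref{eq:spec},
$$\mu(w^\sharp>0)\le\frac C{Kb}\int w,\qquad\E(w^\sharp)\le\frac{\|w\|^2}s\le\frac{Kb}{\delta t}\int w .$$
Set $s':=\delta^3t$ and $b'':=pb'(t'/s')^{N/2}$. Then $b'\le b''\le C\delta Kb$, and \eqref{eq:start} gives
$$\int w^\sharp\le S_{s'}(w^\sharp,b'')+C\delta\int w .$$
The family $(w^\sharp,b'')$ is admissible, with heights at most $CK$. By Proposition \ref{pr:many},
$$\sum S_{s'}(w^\sharp,b'')\le\sum S_{t'}(w^\sharp,pb')+CK\delta^{-3N/2}\delta^{4N+2},$$
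and the last term is at most $C\delta$. This proves \eqref{eq:s2} and completes the construction.

\textbf{Step 4}: conclusion.
\\Let $(w_l,b_l)$ consist of the pairs $(P_{T/2-\tau(T)}w,b)$ with $(w,b)\in\mathcal F_T$. Since $\sum_l\delta(2^{-l}T)\le C\delta(T)$, only \eqref{eq:eig} remains to be proved. Let $e_0,e_1,\dots$ be orthonormal eigenfunctions. From $(x-b)_+\le x^2/b$ and the Cauchy--Schwarz inequality we get
\begin{align*}
S_{T/2}(w_l,b_l)&\le\frac1{b_l}\sum_{i<j}\Big(\int w_le_i\Big)^2+e^{-\lambda_jT}\frac{\|w_l\|^2}{b_l}\\
&\le C\theta T^{N/2}\sum_{i<j}\int w_le_i^2+K(T)e^{-\lambda_jT}\int w_l .
\end{align*}
We sum over $l$, using $\sum_lw_l\le1$ and $\sum_l\int w_l\le1$.
\end{proof}

\subsection{Balls of small volume}
For $\theta,T>0$ consider the open set
$$Z(\theta,T):=\big\{x\in M:\ \mu(B_r(x))<\theta r^N\text{ for some }r\in(0,\sqrt T]\big\}.$$

\begin{lemma}\label{lem:balls}
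There is $\delta_0=\delta_0(N)\in(0,1/4]$ with the following property. Let $\mu(M)=1$ and $\delta(T)\le\delta_0$. Then there are $(u_i,a_i)$ and $t_i$ satisfying the assumptions of Proposition \ref{pr:scales}, with $C\theta$ in place of $\theta$, such that
$$\mu(Z(\theta,T))\le C\sum_iS_{t_i}(u_i,a_i).$$
\end{lemma}
\begin{proof}
For each $x\in Z(\theta,T)$ there is $r\le\sqrt T$ with
$$\mu(B_r(x))<\theta r^N,\qquad\mu(B_{r/10}(x))\ge20^{-N}\mu(B_r(x)).$$
Indeed, if the first inequality holds at $r$ and the second fails, then the first holds at $r/10$. This cannot go on forever, since $\mu(B_r(x))/r^n$ has a positive limit as $r\to0$ and $n\le N$.

By the Vitali covering lemma we find finitely many such balls $B_i=B_{r_i}(x_i)$ for which the balls $B_{r_i/5}(x_i)$ are disjoint and $\sum_i\mu(B_i)\ge\mu(Z(\theta,T))/2$. Let $u_i:M\to[0,1]$ be $10/r_i$-Lipschitz, equal to $1$ on $B_{r_i/10}(x_i)$ and to $0$ outside $B_{r_i/5}(x_i)$. Choose $t_i\in\{T,T/2,\dots\}$ with $r_i^2/2<t_i\le r_i^2$. Then $\|u_i\|^2\ge20^{-N}\mu(B_i)$ and $t_i\E(u_i)\le100\mu(B_i)$. Jensen's inequality for the spectral measure gives
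$$\int u_iP_{t_i}u_i\ge\|u_i\|^2\exp\big(-t_i\E(u_i)/\|u_i\|^2\big)\ge2a\,\mu(B_i)$$
for a constant $a=a(N)>0$. Hence
$$S_{t_i}(u_i,a)\ge\int u_i(P_{t_i}u_i-a)\ge a\,\mu(B_i).$$
We take $a_i:=a$. The volume of $(u_i,a)$ is at most $C\theta t_i^{N/2}$. Its height is $1/a$, which is at most $K(t_i)$ if $\delta_0$ is small.
\end{proof}

\begin{theorem}\label{th:volume}
For every $\varepsilon\in(0,1)$ there is $c=c(N,\varepsilon)>0$ with the following property. Let $j\ge1$ and $0<\lambda\le\lambda_j(M)$, and assume that $\kappa(M)\le c\lambda$. Then, for every $x$ outside a set of measure at most $\varepsilon\mu(M)$,
$$\mu(B_r(x))\ge\frac cj\,\big(r\sqrt\lambda\big)^N\mu(M)\qquad\text{for all }r\in(0,\lambda^{-1/2}].$$
\end{theorem}
\begin{proof}
Normalise $\mu(M)=1$. If $A\ge\kappa(M)$ and $\delta=(TA)^\alpha\le\delta_0$, then Lemma \ref{lem:balls} and Proposition \ref{pr:scales} give
$$\mu(Z(\theta,T))\le C\delta+C\delta^{-2N-1}e^{-\lambda T}+Cj\theta T^{N/2}.$$
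We make each term at most $\varepsilon/3$. First we choose $\delta=\delta(N,\varepsilon)$, then $T=T_0/\lambda$ with $T_0=T_0(N,\varepsilon)\ge1$, and then $\theta=\varepsilon/(3CjT^{N/2})$. These choices are allowed as soon as $\kappa(M)\le A:=\delta^{1/\alpha}\lambda/T_0$.
\end{proof}

\section{Compactness}\label{sec:comp}
Theorem \ref{th:volume} does not yet give compactness, because its hypothesis depends on $\varepsilon$. The obstruction is real, as Section \ref{sec:gap} shows, and we use the Cheeger constant to remove it.

\subsection{Evanescent sequences}
Fix $A>0$ and a sequence of manifolds $M_\nu$ with $\mu(M_\nu)=1$ and $\kappa(M_\nu)\le A$. Let $\Lim$ denote the limit along a fixed free ultrafilter. In this subsection functions and families depend on $\nu$, which we omit from the notation. A statement about them is required to hold for a set of indices in the ultrafilter. A \emph{cutoff} is a sequence of Lipschitz functions $\zeta$ with values in $[0,1]$ and $\Lim\E(\zeta)<\infty$.

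\begin{definition}\label{def:ev}
A sequence of functions $R\le1$ is \emph{evanescent} if $R$ can be written as a finite sum $\sum_ic_iu_i$, where $c_i>0$ and the $u_i$ are Lipschitz with values in $[0,1]$, in such a way that
$$\sum_ic_i\mathbf 1_{\{u_i>0\}}\le B,\qquad\sum_ic_i\E(u_i)\le B,\qquad\Lim\max_i\mu(u_i>0)=0,$$
for a constant $B$ independent of $\nu$.
\end{definition}

\begin{lemma}\label{lem:ev}
\begin{itemize}
\item[(i)] If $R,R'$ are evanescent and $\zeta$ is a cutoff, then $\zeta R$ and $R+(1-R)R'$ are evanescent.
\item[(ii)] Let $T,K>0$ be fixed. Let $(w_l,b_l)$ be admissible families with heights at most $K$, whose largest volume has limit zero. Then $\sum_l(P_{T/2}w_l-b_l)_+$ is evanescent.
\item[(iii)] Let $m,T>0$, and let $R$ be evanescent with $\Lim\int R\le m$. Then there is an evanescent $R'\le P_TR$ with
$$\Lim\int(P_TR-R')\le Cm\,(TA/m)^\alpha .$$
\item[(iv)] There is a constant $C_N$ such that, if $\lambda_j(M_\nu)\ge C_NA$ for a fixed $j$, then $\Lim\int R\le1/2$ for every evanescent $R$.
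\end{itemize}
\end{lemma}
\begin{proof}
(i) We have $\sum_ic_i\E(\zeta u_i)\le2B+2B\E(\zeta)$, so $\zeta R$ is evanescent. The Cauchy--Schwarz inequality gives $\E(R)\le B^2$, so $1-R$ is a cutoff. Finally, a sum of two evanescent sequences is evanescent if it is bounded by $1$.

(ii) Take $c_l:=Kb_l$ and $u_l:=(P_{T/2}w_l-b_l)_+/c_l$. Then $c_l\mathbf 1_{\{u_l>0\}}\le KP_{T/2}w_l$, and $c_l\E(u_l)\le\frac2T\int w_l$ by \eqref{eq:spec}. Moreover $\mu(u_l>0)$ is at most the volume of $(w_l,b_l)$.

(iii) We apply Proposition \ref{pr:scales} with the measure $\mu/(2m)$. Thus $\delta(t)=(tA/(2m))^\alpha$, and $K(t)$ is defined accordingly. If $\delta(T)>1/4$ we take $R'=0$. Otherwise write $R$ as in Definition \ref{def:ev}. By \eqref{eq:start}, with respect to $\mu$,
$$\sum_iS_t(c_iu_i,\eta c_i)\ge\int R-B(\sqrt t+\eta).$$
Choose $\eta>0$ and then $t\in\{T,T/2,\dots\}$, independently of $\nu$, such that $B(\sqrt t+\eta)\le m\delta(T)$ and $K(t)\ge1/\eta$. The pairs $(c_iu_i,\eta c_i)$ with $t_i=t$ satisfy the assumptions of Proposition \ref{pr:scales}, for numbers $\theta$ with $\Lim\theta=0$. Let $(w_l,b_l)$ be the resulting families, and set $R':=\sum_l(P_{T/2}w_l-b_l)_+\le P_TR$. This sequence is evanescent by (ii), and the estimate follows from \eqref{eq:scales}.

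(iv) Take $m=1$ in the previous argument. If $(TA)^\alpha\le1/4$ and $\lambda_j\ge C_NA$, then \eqref{eq:eig} and $\Lim\theta=0$ give
$$\Lim\int R\le C(TA)^\alpha+C(TA)^{-\alpha(2N+1)}e^{-C_NTA}.$$
We first fix $TA$ so that the first term is at most $1/4$, and then $C_N$ so that the second is at most $1/4$.
\end{proof}

The next proposition compares two rates. By (iii), and up to small losses in the exponent, the heat flow can mix the evanescent part with its complement only on a set of measure $t$ in time $t$. An interface of positive area would produce a mixing layer of measure about $\sqrt t$.

\begin{proposition}\label{pr:noev}
Assume that $h(M_\nu)\ge h_0>0$, and that $\lambda_j(M_\nu)\ge C_NA$ for a fixed $j$. Then $\Lim\int R=0$ for every evanescent $R$.
\end{proposition}
\begin{proof}
Let $m_*\le1/2$ be the supremum of $\Lim\int R$ over evanescent sequences, and suppose that $m_*>0$. Fix $\omega\in(0,1/6)$ with $(3N+2)\omega<\alpha/3$. Let $t>0$ be small and independent of $\nu$, and set $L:=(tA)^{-\omega}$. In this proof $C$ may depend on $N,\omega,A,h_0,m_*$, but not on $t$.

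\textbf{Step 1}: an almost maximal sequence is almost invariant.
\\Choose an evanescent $R$ with $\Lim\int R\ge m_*-t$. By Lemma \ref{lem:ev}(i), $\Lim\int(1-R)R'\le t$ for every evanescent $R'$. Let $\zeta$ be a cutoff, and let $m'>0$ satisfy $\Lim\int\zeta\le m'$. Applying Lemma \ref{lem:ev}(iii) to $\zeta R$, we obtain
\begin{equation}\label{eq:inv}
\Lim\int\zeta R\,P_s(1-R)\le Cm'(t/m')^\alpha+t\qquad\text{for every }s\in(0,t].
\end{equation}
Define the smooth functions
$$f:=\frac2t\int_{t/2}^tP_s(1-R)\dd s .$$
By \eqref{eq:spec}, for $u,u'$ with values in $[0,1]$ the map $s\mapsto\int u'P_su$ is $2/t$-Lipschitz on $[t/2,t]$. Hence $\Lim$ commutes with averaging in $s$. In particular, \eqref{eq:inv} also holds with $f$ in place of $P_s(1-R)$.

\textbf{Step 2}: the mixing layer is large.
\\By the symmetry of $P_s$,
$$\int f(1-f)\le\int Rf+\int(1-R)(1-f)=2\int Rf .$$
So \eqref{eq:inv} with $\zeta=1$ gives $\Lim\int f(1-f)\le Ct^\alpha$. Also $\Lim\int(1-f)\in[m_*-t,m_*]$. For small $t$ it follows that both $\{f\le2/5\}$ and $\{f\ge3/5\}$ have measure at least $m_*/2$. Let $J:=\lceil1/\omega\rceil$ and
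$$\Lambda_i:=\Big\{\big|f-\tfrac12\big|<\tfrac1{10}+\tfrac i{10J}\Big\},\qquad0\le i\le J .$$
The coarea formula gives $\int_{\Lambda_0}|\nabla f|\ge h_0m_*/10$.

On the other hand $|t\Delta f|\le2$, so Lemma \ref{lem:trunc} applies to $f/3$ in the metric $g/t$. It shows that, for every Borel set $\Lambda$,
\begin{equation}\label{eq:layer}
t\int_\Lambda|\nabla f|^2\le CL^2\big(\mu(\Lambda)+t\big).
\end{equation}
By the Cauchy--Schwarz inequality, $\sqrt t\le CL(\mu(\Lambda_0)+t)$. Since $\omega<1/6$, we conclude that $\mu(\Lambda_0)\ge t^{2/3}$ for small $t$.

As $\mu(\Lambda_J)\le1$, there is $i<J$ with $\Lim\mu(\Lambda_{i+1})\le t^{-1/J}\Lim\mu(\Lambda_i)$. Let $w$ be a $10J$-Lipschitz function of $f$ with values in $[0,1]$, equal to $1$ on $\Lambda_i$ and to $0$ outside $\Lambda_{i+1}$. Put $m:=\Lim\int w$. Using $t^{-1/J}\le CL$ and \eqref{eq:layer}, we get
\begin{equation}\label{eq:w}
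m\ge t^{2/3},\qquad\Lim\mu(w>0)\le CLm,\qquad\Lim t\,\E(w)\le CL^3m .
\end{equation}
In particular $w$ is a cutoff. On $\{w>0\}$ we have $1/4\le f\le3/4$. Hence $\Lim\int w(1-f)\ge m/4$, and there is $s\in[t/2,t]$ with
\begin{equation}\label{eq:lower}
\Lim\int R\,P_sw\ge m/4 .
\end{equation}

\textbf{Step 3}: the heat coming from the layer does not spread thinly.
\\By \eqref{eq:w} and the choice of $\omega$, the quantity $\Theta:=L^{3N+2}(t/m)^\alpha$ tends to $0$ as $t\to0$. Let $s':=tL^{-6}$, which is less than $s$ for small $t$. By \eqref{eq:start} and \eqref{eq:w},
$$\Lim S_{s'}(w,L^{-2})\ge m-Cm/L .$$
Put $a:=L^{-2}(s'/s)^{N/2}\in[L^{-3N-2},1]$. We apply Proposition \ref{pr:one} with the measure $\mu/m$, between the times $s'$ and $s$. Since $\gamma\ge\alpha$, this gives
\begin{equation}\label{eq:thin}
\Lim\int\min\{P_sw,a\}=m-\Lim S_s(w,a)\le Cm\,(L^{-1}+\Theta).
\end{equation}

\textbf{Step 4}: contradiction.
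\\The sequence $\zeta:=1-a/\max\{P_sw,a\}$ is a cutoff with $\Lim\int\zeta\le m/a$, and $(1-\zeta)P_sw=\min\{P_sw,a\}$. Since $w\le(1-R)+wR$ and $w\le4wf$, we have
$$\int R\,P_sw\le\int\min\{P_sw,a\}+\int\zeta R\,P_s(1-R)+4\int wRf .$$
We bound the first term by \eqref{eq:thin}. We bound the other two by \eqref{eq:inv}, with $m'=m/a$ and $m'=m$ respectively. Comparing with \eqref{eq:lower} and dividing by $m$, we find
$$\tfrac14\le C\big(L^{-1}+\Theta+t^{1/3}\big),$$
which is false for small $t$.
\end{proof}

\subsection{The main theorem}
Let $C_N$ be the constant of Lemma \ref{lem:ev}(iv).

\begin{theorem}\label{th:main}
Let $A,h_0>0$, $j\ge1$ and $0<v\le V<\infty$. Let $\mathcal M$ be the class of closed weighted manifolds of dimension at most $N$ that satisfy \eqref{eq:class}. Then:
\begin{itemize}
\item[(i)] For every $\varepsilon>0$ there is $\theta=\theta(N,A,h_0,j,\varepsilon)>0$ such that, on each $M\in\mathcal M$, the inequality \eqref{eq:BG} holds for every $x$ in a closed set of measure at least $(1-\varepsilon)\mu(M)$.
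\item[(ii)] The class $\mathcal M$ is relatively compact in $(\mathbf X,\DET)$.
\item[(iii)] If $(X,\di,\mu)$ lies in the closure of $\mathcal M$, then $\inf_{0<r\le1}r^{-N}\mu(B_r(x))>0$ for $\mu$-almost every $x$. In particular, $\mu$ is concentrated on a set of $\sigma$-finite $N$-dimensional Hausdorff measure.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Normalise the masses to $1$. If the claim fails, there are $\theta_\nu\to0$ and manifolds $M_\nu$ with $\mu(Z(\theta_\nu,1))>\varepsilon$. Fix $T\le1$ with $\delta(T)\le\delta_0$, and note that $Z(\theta_\nu,1)\subset Z(\theta_\nu T^{-N/2},T)$. Lemma \ref{lem:balls}, Proposition \ref{pr:scales} and Lemma \ref{lem:ev}(ii) produce an evanescent $R$ with
$$\varepsilon\le C\Lim\int R+C\delta(T).$$
The limit vanishes by Proposition \ref{pr:noev}. Letting $T\to0$ gives a contradiction.

(ii) Condition (b) of Lemma \ref{lem:GPW} follows from (i). By (i) again, each $M\in\mathcal M$ contains a point $x_0$ with $\bar\mu(B_1(x_0))\ge\theta$. The function $u:=(\di(x_0,\cdot)-1)_+$ is $1$-Lipschitz, so its variance under $\bar\mu$ is at most $1/\lambda_1\le4/h_0^2$. It vanishes on a set of measure at least $\theta$, so $\int u^2\dd\bar\mu\le4/(\theta h_0^2)$. This gives condition (a).

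(iii) Realise a convergence $M_\nu\to X$ in a common space, and fix $\varepsilon>0$. The restrictions of the measures to the closed sets given by (i) are tight. Along a subsequence they converge to a measure $\mu'\le\mu$ of mass at least $(1-\varepsilon)\mu(X)$. Every $x\in\operatorname{supp}\mu'$ is a limit of points that satisfy \eqref{eq:BG}. By upper semicontinuity on closed balls, $x$ satisfies \eqref{eq:BG} in $X$. A packing argument then shows that $\operatorname{supp}\mu'$ has finite $N$-dimensional Hausdorff measure. Since $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\section{Limiting cases}\label{sec:limit}

\subsection{The size of the curvature}\label{sec:size}
Let $\Sigma$ be a closed hyperbolic surface of genus two. Its fundamental group surjects onto a free group of rank two. By pulling back expander graphs, one obtains covers $\Sigma_\nu$ of degree $d_\nu\to\infty$ with $h(\Sigma_\nu)\ge c>0$ (see \cite{Br}). Give them the normalised area measure, and take $N=2$. Then $\kappa=1$ and $\lambda_1\ge c^2/4$, but every ball of radius $r$ has measure at most $Ce^r/d_\nu$. So condition (b) of Lemma \ref{lem:GPW} fails. The third condition in \eqref{eq:class} is therefore needed, and it cannot hold with an arbitrarily small constant in place of $C_N$.

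\subsection{Exponents below one}
Give $\Sigma$ a flat metric with one cone point of angle $6\pi$. Near this point replace $\mathrm dr^2+9r^2\mathrm d\vartheta^2$ by $\mathrm dr^2+\eta^2F(r/\eta)^2\mathrm d\vartheta^2$. Here $F$ is smooth and positive on $(0,\infty)$, with $F(r)=r$ near $0$ and $F(r)=3r$ for $r\ge1$. For small $\eta$, the resulting smooth metrics $g_\eta$ are uniformly bi-Lipschitz to the hyperbolic one, and they satisfy $\int k^p\le C\eta^{2-2p}$.

Lift $g_{1/d_\nu}$ to $\Sigma_\nu$, divide distances by $\log d_\nu$, and normalise the measure. Then
$$h\ge c\log d_\nu\to\infty,\qquad\int k^p\le C(\log d_\nu)^{2p}d_\nu^{2p-2}\to0\quad\text{for every }p\in(0,1),$$
and $\lambda_1\to\infty$ as well. However, $\mu(B_r(x))\le Cd_\nu^{Cr-1}$ for every $x$, and this tends to zero for small $r$. By Lemma \ref{lem:GPW}, no subsequence converges. Thus Theorem \ref{th:main} fails for every exponent $p<1$. Products with small flat tori give unweighted examples of unit volume in every dimension $n\ge3$.

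\subsection{Diameter and spectral gap}\label{sec:gap}
Take $n=N=3$ and the Riemannian measure. Fix $m\in(0,1)$. For a large integer $l$ put $q:=l^3$ and $\rho:=(m/q)^{1/2}$. Divide $T_0:=\mathbb R^3/\mathbb Z^3$ into $q$ cubes $Q_i$ of side $1/l$, and let $T_1,\dots,T_q$ be copies of the thin torus $(\mathbb R/\mathbb Z)\times(\mathbb R/\rho\mathbb Z)^2$. Remove a ball of radius $\rho^2$ from the centre of $Q_i$ and another from $T_i$. Join the two holes by a fixed smooth neck, scaled by $\rho^2$. The resulting manifold $M_l$ has bounded diameter, its volume tends to $1+m$, and
$$\kappa(M_l)\le Cq\rho^2=Cm .$$

We check that $\lambda_1(M_l)\ge c$ for an absolute constant $c>0$. Let $u$ be smooth. Let $\bar u_i$ be its mean on the perforated cube $Q_i$, and let $\E_i$ be its energy on the union of this cube, the $i$-th neck and $T_i$. Cover this union by a chain of pieces: the perforated cube, dyadic annuli on both sides of the neck, the neck itself, and $O(1/\rho)$ sections of $T_i$ of size $\rho$. On consecutive pieces of size $r$, the means of $u$ differ by at most $C(\E'/r)^{1/2}$, where $\E'$ is the energy on those pieces. Summing along the chain, and using the Cauchy--Schwarz inequality for the sections, we see that all the means lie within $C\E_i^{1/2}/\rho$ of $\bar u_i$.

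The neck and $T_i$ have total volume at most $C\rho^2$, so the integral of $|u-\bar u_i|^2$ over them is at most $C\E_i$. Moreover $\rho^2\le\mathrm{vol}(Q_i)$, and the perforated torus $T_0$ satisfies a uniform Poincar\'e inequality, by extension across the holes. The bound on $\lambda_1$ follows.

The points of the tori $T_i$ at distance more than $1/4$ from the necks have total volume at least $m/3$. Their balls of radius $1/8$ have volume at most $\rho^2$, which tends to zero. By Lemma \ref{lem:GPW}, no subsequence of $(M_l)$ converges. For small $m$ this sequence has bounded diameter and satisfies all the conditions in \eqref{eq:class} except the second, with $j=1$ and $A=Cm$.

\end{document}
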